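\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\ITD}{\mathrm{ITD}}

\begin{document}

\title[A short proof for MOLS with large holes]{A short existence proof for mutually orthogonal latin squares with large holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dukes and van Bommel proved that there are $t$ mutually orthogonal incomplete latin squares of order $n$ with a common hole of order $m$ whenever $n$ and $m$ are large and $n \ge 8(t+1)^2m$. Their argument passes through an existence theory for pairwise balanced designs with holes. We give a short and elementary proof, in which one classical construction for transversal designs is applied twice. It shows that $n \ge qm+C$ is enough, where $q \ge t+2$ is any prime power and $C$ depends only on $t$ and $q$.
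\end{abstract}

\maketitle

\section{Introduction}

A \emph{latin square} of order $n$ is an $n\times n$ array in which each symbol of $[n]:=\{1,\dots,n\}$ occurs once per row and once per column. Two such squares are \emph{orthogonal} if no ordered pair of symbols is repeated when one is laid over the other. Pairwise orthogonal latin squares are known as `MOLS'. Finite fields supply $q-1$ MOLS of each prime power order $q$, and Chowla, Erd\H{o}s and Straus \cite{CES} showed that any fixed number of MOLS exist in every sufficiently large order.

This note concerns squares from which a corner is missing. An \emph{incomplete latin square} of order $n$ with a \emph{hole} of order $m$ is an $n \times n$ array such that
\begin{itemize}
\item the cells in $[m]^2$ are empty, and every other cell holds one symbol of $[n]$;
\item no symbol is repeated in a row or in a column; and
\item the first $m$ rows and the first $m$ columns avoid the symbols of $[m]$.
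\end{itemize}
Two such arrays are \emph{orthogonal} if their filled cells display each pair in $[n]^2\setminus[m]^2$ exactly once. We write $t$-IMOLS$(n;m)$ for $t$ of them which are pairwise orthogonal.

For $n>m$, counting shows that $n \ge (t+1)m$ is necessary \cite{Horton}. Apart from small cases, this is also sufficient for $t=2$ and $t=3$; see \cite{HZ,AD}. For $t=6$, Colbourn and Zhu \cite{CZ} proved that $n \ge 8m+139$ suffices when $m \ge 98$, and that $n\ge 7m$ suffices when $m \ge 781$. For general $t$, we have the following theorem.

\begin{thm}[Dukes and van Bommel \cite{DvB}]
\label{main}
Fix $t\ge 1$. If $n$ and $m$ are sufficiently large and $n \ge 8(t+1)^2m$, then $t$-IMOLS$(n;m)$ exist.
\end{thm}

The proof in \cite{DvB} first builds incomplete pairwise balanced designs with mixed block sizes. It draws on asymptotic existence theorems for pairwise balanced, resolvable, group divisible and incomplete group divisible designs, and on a careful analysis of congruence classes. Dukes and Lamken \cite{DL} later carried that approach further, adding resolvable graph decompositions to the list of tools. Their main theorem yields $t$-IMOLS$(n;m)$ for large $n>(q-1+\epsilon)m$, where $q\ge t+2$ is a prime power and $\epsilon>0$.

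Our aim is a proof of Theorem~\ref{main} that needs none of these tools. We work only with transversal designs, which have no divisibility conditions to meet. The argument gives a linear bound, with a ratio slightly larger than that of \cite{DL}, and it applies to holes of every order.

\begin{thm}
\label{linear}
Let $t \ge 1$ and let $q \ge t+2$ be a prime power. There is a constant $C=C(t,q)$ such that $t$-IMOLS$(n;m)$ exist for all $m \ge 0$ and all $n \ge qm+C$.
\end{thm}

The method has several precedents. We use Wilson's construction \cite{Wilson}, in the weighted form due to Brouwer and van Rees \cite{BvR}. Bailey, del Valle and Dukes \cite[Section 4.1]{BdVD} apply Wilson's construction with two truncated groups to obtain IMOLS with a hole of fixed order. The idea of reaching large holes by giving one group two small weights and one large weight comes from Dukes, Lamken and Ling \cite{DLL}; see also \cite[Lemma 4.4]{DvB}. What we add is the observation that, for transversal designs, the ingredients needed for the large weight come from the same construction applied to a finite plane.

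Section 2 recalls the construction and Section 3 supplies the ingredients. Section 4 proves both theorems. Besides finite planes, the only outside result used is the theorem of \cite{CES}, and we include a short proof of that at the end.

\section{Background on transversal designs}

Let $k\ge 2$. An \emph{incomplete transversal design} $\ITD(k,n;h_1,\dots,h_l)$ consists of
\begin{itemize}
\item a set of $kn$ \emph{points}, partitioned into $k$ \emph{groups} of size $n$;
\item disjoint sets of points $H_1,\dots,H_l$, called \emph{holes}, where $H_j$ has exactly $h_j \ge 0$ points in each group; and
\item a family of \emph{blocks}, each having one point in each group,
\end{itemize}
such that two points from different groups lie in no block if they share a hole, and in exactly one block otherwise. We call $h_j$ the \emph{order} of $H_j$. Holes of order zero may be added or dropped at will. With no holes, we have a \emph{transversal design} $\TD(k,n)$.

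Three simple operations are used below. Deleting a group of a $\TD(k+1,n)$ leaves a $\TD(k,n)$. A hole of order $h$ can be \emph{filled} by placing a $\TD(k,h)$ on it. Conversely, if some of the blocks form a $\TD(k,h)$ on points outside the holes, then removing these blocks creates a new hole of order $h$. In particular, removing one block of a transversal design creates a hole of order one.

\begin{prop}
\label{squares}
If there is an $\ITD(t+2,n;m)$, then there are $t$-IMOLS$(n;m)$.
\end{prop}

\begin{proof}
Label each group by $[n]$ so that its hole points are labelled by $[m]$. Read each block as a tuple $(i,j,x_1,\dots,x_t)$, and enter $x_r$ in cell $(i,j)$ of the $r$th square. In any two coordinates, the tuples show exactly the pairs in $[n]^2\setminus[m]^2$, once each. The pairs of coordinates involving a row or a column give the three conditions on an incomplete latin square, and the other pairs give orthogonality.
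\end{proof}

For a prime power $q$, deleting a point from the projective plane of order $q$ gives a $\TD(q+1,q)$, whose groups come from the lines through that point. For other orders we use the following.

\begin{thm}[Chowla, Erd\H{o}s and Straus \cite{CES}]
\label{ces}
For each $k$, a $\TD(k,n)$ exists for all sufficiently large $n$.
\end{thm}

The next lemma is a special case of the construction in \cite{BvR}, with the holes left unfilled.

\begin{lemma}[Wilson \cite{Wilson}; Brouwer and van Rees \cite{BvR}]
\label{construction}
Let $g \ge 1$ and $l\ge 0$. Take a $\TD(k+l,s)$ with groups $G_1,\dots,G_k,Y_1,\dots,Y_l$, and give each $y \in Y_1\cup\dots\cup Y_l$ an integer weight $\omega(y)\ge 0$. Suppose that for every block, meeting $Y_1,\dots,Y_l$ in $y_1,\dots,y_l$ say, there is an `ingredient'
\[
\ITD\bigl(k,\,g+\omega(y_1)+\dots+\omega(y_l);\ \omega(y_1),\dots,\omega(y_l)\bigr).
\]
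Then there is an $\ITD(k,\,gs+h_1+\dots+h_l;\ h_1,\dots,h_l)$, where $h_j=\sum_{y\in Y_j}\omega(y)$.
\end{lemma}

\begin{proof}
We replace the old points $x$ by disjoint sets $P_x$ of new points, distributed over $k$ new groups. For $x\in G_i$, the set $P_x$ has $g$ points, all in the $i$th new group. For $y\in Y_j$, the set $P_y$ has $\omega(y)$ points in each new group. The new holes are $H_j:=\bigcup_{y\in Y_j}P_y$. For each old block $B$, place its ingredient on $P_B:=\bigcup_{x\in B}P_x$, respecting the new groups and with holes $P_{y_1},\dots,P_{y_l}$.

Consider points $p\in P_x$ and $p'\in P_{x'}$ in different new groups. If $x$ and $x'$ lie in different old groups, then $p$ and $p'$ share no hole. Exactly one old block $B$ contains $x$ and $x'$, and the ingredient on $P_B$ covers $\{p,p'\}$ once.

If $x$ and $x'$ lie in the same old group, then that group is some $Y_j$, and so $p,p'\in H_j$. A set $P_B$ can now contain both points only when $x=x'$. In that case they share a hole of the ingredient, so no block covers them.
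\end{proof}

\section{Incomplete designs with two holes}

Fix $k \ge 3$ and a prime power $q\ge k$. By Theorem~\ref{ces}, we may also fix an integer $w\ge 2$ such that
\begin{equation}
\label{w}
\text{a $\TD(k+2,x)$ exists for every $x\ge w$.}
\end{equation}
Our ingredients have one hole of order $0$, $1$ or $w$, and another of order $0$ or $1$.

\begin{lemma}
\label{small}
There is an $\ITD(k,x;a,b)$ for all $x\ge w$ and all $a,b\in\{0,1\}$.
\end{lemma}

\begin{proof}
In a $\TD(k+1,x)$, choose two blocks through a common point, and delete the group of that point. This leaves a $\TD(k,x)$ with two disjoint blocks. Remove $a+b$ of them.
\end{proof}

For the hole of order $w$ we use the familiar singular direct product, with one subdesign removed.

\begin{lemma}
\label{large}
There is an $\ITD(k,qw+b;w,b)$ for each $b\in\{0,1\}$.
\end{lemma}

\begin{proof}
Since $q\ge k$, there is a $\TD(k+1,q)$. Apply Lemma~\ref{construction} to it with $l=1$ and $g=w$, giving weight $b$ to one point of $Y_1$ and weight $0$ to the rest. The ingredients $\TD(k,w)$ and $\ITD(k,w+b;b)$ exist by Lemma~\ref{small}, so we get an $\ITD(k,qw+b;b)$. Now take an old block $B$ through a point of weight $0$. The ingredient on $P_B$ is a $\TD(k,w)$ disjoint from the hole. Removing its blocks creates the hole of order $w$.
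\end{proof}

\section{Proof of the main result and discussion}

We apply Lemma~\ref{construction} once more, now with two weighted groups. The first produces the hole of order $m$, and the second takes up the remainder when $n-m$ is divided by $g$.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $k=t+2$, choose $w$ as in \eqref{w}, and put
\[
g:=(q-1)w, \qquad C:=q^2w^2.
\]
Since $g\ge w$ and $g+w=qw$, Lemmas~\ref{small} and \ref{large} give an
\begin{equation}
\label{ingredients}
\ITD(k,g+a+b;a,b)\quad\text{for all } a\in\{0,1,w\} \text{ and } b\in\{0,1\}.
\end{equation}

Suppose $n\ge qm+C$. Write $n-m=gs+v$ for integers $s$ and $v$ with $w\le v<w+g=qw$. Then
\[
gs>(q-1)m+qw(qw-1)\ge (q-1)m+qwg,
\]
and therefore
\begin{equation}
\label{s}
s>m/w+qw.
\end{equation}
In particular, a $\TD(k+2,s)$ exists by \eqref{w}.

Write $m=cw+d$ with $0\le d<w$. By \eqref{s}, we have $c+d<s$ and $v<s$. So we may give weight $w$ to $c$ points of $Y_1$, weight $1$ to $d$ other points of $Y_1$, and weight $1$ to $v$ points of $Y_2$. All remaining points of $Y_1\cup Y_2$ get weight $0$. The total weights of $Y_1$ and $Y_2$ are $m$ and $v$. Lemma~\ref{construction}, with the ingredients \eqref{ingredients}, yields an $\ITD(k,n;m,v)$.

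As $v\ge w$, the hole of order $v$ can be filled with a $\TD(k,v)$. This leaves an $\ITD(k,n;m)$, and Proposition~\ref{squares} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q$ be a power of $2$ with $t+2\le q\le 2(t+1)$, and take $C$ from Theorem~\ref{linear}. If $n\ge 8(t+1)^2m$, then $n/2\ge qm$. If also $n\ge 2C$, then $n\ge qm+C$, and Theorem~\ref{linear} applies.
\end{proof}

We close with three remarks. First, the constant is of moderate size. Beth \cite{Beth} proved that there are at least $x^{1/14.8}$ MOLS of each large order $x$. Hence we may take $w=O(t^{14.8})$, and for $q\le 2(t+1)$ this gives $C=O(t^{31.6})$.

Second, the hypothesis on $q$ is used only in Lemma~\ref{large}. If the two designs in that lemma could be found with $t+1$ in place of $q$, for a single $w$ satisfying \eqref{w}, then the same proof would reach the necessary bound $n\ge(t+1)m$ up to an additive constant. We do not construct such designs here.

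Finally, Theorem~\ref{ces} itself follows quickly from Lemma~\ref{construction}, so the whole argument rests on finite planes alone. The proof below is a version of Wilson's \cite{Wilson} without the sieve.

\begin{proof}[Proof of Theorem~\ref{ces}]
Put $R:=(k!)^k$. Call a positive integer $x$ \emph{good} if $p^k\mid x$ for every prime $p\le k$ that divides $x$. This depends only on $x$ modulo $R$. A good integer $x$ is a product of prime powers exceeding $k$. So a $\TD(k+1,x)$ exists by the case $l=0$ of Lemma~\ref{construction}, which is MacNeish's product \cite{MacNeish}. Both $g:=R-1$ and $g+1$ are good.

Let $n\ge R^3$. Require that $s\not\equiv 0,-n \pmod p$ for each odd prime $p\le k$, that $s$ be odd if $n$ is even, and that $2^k\mid s$ if $n$ is odd. By the Chinese remainder theorem, some class modulo $R$ meets these conditions, and they make both $s$ and $n+s$ good. The interval $n/R\le s<n/g$ has length greater than $R$, so we can choose $s$ in it from this class. Then $u:=n-gs$ satisfies $0<u\le s$, and $u$ is good because $u\equiv n+s\pmod R$.

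Apply Lemma~\ref{construction} to a $\TD(k+1,s)$ with $l=1$, giving weight $1$ to $u$ points of $Y_1$ and weight $0$ to the rest. The ingredients are a $\TD(k,g)$ and a $\TD(k,g+1)$ with one block removed. We obtain an $\ITD(k,n;u)$, whose hole we fill with a $\TD(k,u)$.
\end{proof}

\end{document}
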